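\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\pf}{\noindent {\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}
\title[Wolfart's problem for generalized hypergeometric functions]
{Wronskians, symmetric squares and Wolfart's problem for generalized
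hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all algebraic relations, over the field of algebraic
functions, among the hypergeometric functions ${}_pF_{p-1}(z)$ with
rational parameters and their analytic continuations. No irreducibility
or genericity is assumed. For parameters with denominators dividing $N$
we present the algebra of these functions by generators and relations,
show that the relations are generated in degrees at most $p$, and find
the exact transcendence degree, both with and without the analytic
continuations. This solves Wolfart's problem, without changes of
variable, for every $p\geq 3$. The case $p=2$ is due to Shemyakov, who
left ${}_3F_2$ as an open question.
\end{abstract}
\subjclass[2020]{33C20, 12H05, 34M15}
\maketitle

\section{Introduction and notation}

Hypergeometric series are tied to each other by many identities.
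Contiguity relations are linear, duality relations and Clausen's formula
are quadratic, and Wronskian determinants give relations of higher
degree. It is natural to ask whether such identities account for
everything. Wolfart made the question precise for Gauss's series. He
asked for the transcendence degree and for all algebraic relations, over
$K=\overline{\C(z)}$, of the functions ${}_2F_1$ whose parameters have
denominators dividing a given $N$ (see \cite[Section 1]{Sh}).

Shemyakov \cite{Sh} recently solved this problem for functions of one and
the same argument $z$. In Section 6 of that paper the analogue for
${}_3F_2$ is posed as an open question. In higher order, the Galois group
of a single irreducible equation is known from the work of Beukers and
Heckman \cite{BH} and Katz \cite{Ka}. Algebraicity of a single series is
decided in \cite{FY}, algebraic dependence of holonomic functions is
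studied in \cite{RS}, and explicit duality relations are given in
\cite{BJ}. To treat the whole family one has to find all coincidences
between different irreducible equations. One also has to control the
reducible ones, which for $p\geq 3$ produce polylogarithms and iterated
integrals of hypergeometric functions.

Here we carry this out for all $p\geq 3$ and $N\geq 1$. Let $\cF^0_{p,N}$
be the set of series
$${}_pF_{p-1}(a;b;z)=\sum_{m=0}^\infty
\frac{(a_1)_m\cdots(a_p)_m}{(b_1)_m\cdots(b_{p-1})_m}\frac{z^m}{m!},
\qquad a_i,b_j\in\tfrac1N\Z,\quad b_j\notin\Z_{\leq0},$$
and let $\cF_{p,N}$ be the set of all their analytic continuations. Our
main result, Theorem \ref{main}, gives generators and relations for
$$\cA_{p,N}=K[\cF_{p,N}].$$
It is the coordinate ring of a product of classical groups and an affine
space. We obtain an exact formula for its transcendence degree $D(p,N)$,
and in Theorem \ref{series} for the transcendence degree $D^0(p,N)$ of
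$K(\cF^0_{p,N})$. Both are equal to
$$\frac{p^2-1}{2\,(p!)^2}\,N^{2p-1}+O_p(N^{2p-2}).$$
For example, if $N$ is prime to $6$, then
\begin{equation}\label{closed}
\begin{split}
D(3,N)={}&\frac{(N-1)(N^4-2N^3+11N^2-10N+12)}{9}+\frac{3(N-1)(N^2+3)}{8}\\
&+\frac{(N-1)(N^3-1)}{2}+2N^2-N+2.
\end{split}
\end{equation}

As in \cite{Sh}, the general tools are the Goursat--Kolchin--Ribet
argument \cite[Section 1.8]{Ka} and the theorem of Ostrowski and Kolchin.
In Section 2 we use a quotient of two Wronskians to prove that primitives
of hypergeometric functions are algebraically independent. Section 3
deals with irreducible equations, where Clausen's symmetric square turns
out to be the only exceptional coincidence. In Section 4 we reduce an
arbitrary series to a normal form, and in Section 5 we find the relations
among the double integrals that occur. The pieces are assembled in
Section 6.

All functions are germs at $z=1/2$, and we work in an algebraic closure
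of the field of meromorphic germs. Its field of constants is $\C$. We put
$$\theta=z\frac{d}{dz},\qquad \ell=\log z,\qquad
\cD=\C[z,z^{-1}][\theta],\qquad Z_N=\tfrac1N\Z/\Z.$$
By $\theta^{-k}f$ we mean a chosen germ $u$ with $\theta^ku=f$, and
primitives are taken with respect to $\theta$. For $a,b\in\Q^n$ let
$$L(a,b)=B(\theta)-zA(\theta),\qquad A(s)=\prod_{i=1}^n(s-a_i),\quad
B(s)=\prod_{i=1}^n(s-b_i).$$
The anti-automorphism $\theta\mapsto-\theta$, $z\mapsto z$ sends this
operator to its adjoint
\begin{equation}\label{adj}
L(a,b)^*=(-1)^nL(-a-1,-b).
\end{equation}

A {\em datum} $h=(\alpha,\beta)$ of rank $n\geq1$ and level $N$ is a pair
of disjoint $n$-element multisets in $Z_N$. Unless we say otherwise, data
have level $N$ and rank at most $p$, and $n,\alpha,\beta$ refer to the
datum under discussion. The data $h+t$ and $t-h$ are defined entrywise,
and $\delta(h)=\sum\alpha_i-\sum\beta_i\in\Q/\Z$. We always use the
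representatives
\begin{equation}\label{norm}
0\leq\alpha_i<1,\qquad -1<\beta_i\leq0,
\end{equation}
and write $L_h=L(\alpha,\beta)$. Let $V_h$ be the solution space of
$L_h$, let the row $F_h=(F_{h,1},\dots,F_{h,n})$ be a basis of it, and
let $Y_h=(\theta^{i-1}F_{h,j})$ be the Wronskian matrix. We will use the
following known facts.

\begin{itemize}
\item[(H1)] (Levelt; see \cite[Sections 2, 3]{BH}.) The monodromy
representation $V_h$ is irreducible. The local monodromies at $0$ and
$\infty$ have eigenvalues $e^{2\pi i\beta_j}$ and $e^{-2\pi i\alpha_j}$,
with one Jordan block for each distinct eigenvalue. The local monodromy
$\sigma$ at $1$ is a pseudo-reflection, that is, $\sigma-1$ has rank one,
and $\det\sigma=e^{2\pi i\delta(h)}$. Any representation with these
eigenvalues and a pseudo-reflection at $1$ is isomorphic to $V_h$.
\item[(H2)] (\cite[Section 3.2]{Ka}.) If $(a,b)\equiv h\pmod\Z$, then
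$\cD/\cD L(a,b)\cong\cD/\cD L_h$.
\item[(OK)] (\cite[Section 2]{Ko}.) If primitives $u_1,\dots,u_m$ of
elements of a differential field $\cK\supset\C$ are algebraically
dependent over $\cK$, then a nontrivial $\C$-linear combination of them
lies in $\cK$.
\end{itemize}
By (H1), the $V_h$ are pairwise nonisomorphic, none of them is isomorphic
to $\C z^t$, and $V_{h+t}\cong z^tV_h$, $V_{-h}\cong V_h^*$. All our
equations have regular singularities. Hence isomorphic solution spaces
have Wronskian matrices which, in corresponding bases, differ by a factor
in $GL_n(\C(z))$. Also, the Galois group over $K$ is the identity
component of the Zariski closure of the monodromy group. For this and for
Picard--Vessiot theory we refer to \cite{PS}.

\section{A quotient of Wronskians and independence of primitives}

In this section we show that integrating hypergeometric functions always
produces new transcendental functions. We begin with an elementary fact.

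\begin{lemma}\label{rat}
Let $n\geq1$, $\gamma\in\Q$, and suppose that $a_i-b_j\notin\Z$,
$a_i\notin\gamma+\Z_{\geq0}$ and $b_j\notin\gamma+\Z_{<0}$ for all $i,j$.
Then $L(a,b)\rho=z^\gamma$ has no solution $\rho\in z^\gamma\C(z)$.
\end{lemma}
\pf A solution has no finite singularities other than $0$ and $1$. So in
its expansion $\rho=\sum r(s)z^s$ at zero, $s\in\gamma+\Z$, the
coefficient $r(s)$ agrees with a polynomial $P(s)$ for large $s$. Then
$B(s+1)P(s+1)=A(s)P(s)$. Counting the roots in $a_1+\Z$ on both sides
gives $P=0$. Thus $\rho$ is a nonzero finite sum, with lowest exponent
$s_0$ and highest exponent $s_1$. If $s_0<\gamma$, then $B(s_0)=0$, which
is excluded. Hence $s_1\geq\gamma$ and $A(s_1)\neq0$. But then
$z^{s_1+1}$ occurs in $L(a,b)\rho$, a contradiction. \epf

The next proof uses the quotient of the Wronskian of the derivatives by
the Wronskian of the functions, viewed as the constant coefficient of the
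annihilating operator. This quotient was studied for modular invariant
spaces by Milas \cite{Mi}.

\begin{lemma}\label{wr}
There is no solution space $V$ of an operator in $\C(z)[\theta]$ which
$\theta$ maps isomorphically onto $V_h$.
\end{lemma}
\pf Suppose that $V$ exists. Let $W$ be the Wronskian of a basis of $V$,
and let $W'\neq0$ be the Wronskian of its derivatives. The monic operator
of order $n$ annihilating $V$ has constant coefficient
$(-1)^nW'/W\in\C(z)$. Dividing by it, we get an operator $Q\theta+1$ with
$Q\in\C(z)[\theta]$. Both $\theta(Q\theta+1)$ and $L_h\theta$ have order
$n+1$ and annihilate $\C\oplus V$. Therefore
$$\theta Q+1=\rho L_h,\qquad \rho=\frac{(-1)^nW}{(1-z)W'}\in\C(z).$$
Take adjoints and apply both sides to the constant $1$. This gives
$L_h^*(\rho)=1$. By (\ref{adj}) and (\ref{norm}), this contradicts Lemma
\ref{rat} with $\gamma=0$. \epf

From now on a class $\gamma\in Z_N$ is represented in the interval
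$[1,2)$ whenever it is used as a number. Let $\cK_0$ be the field
generated over $K$ by the entries of all $Y_h$, and let
$\cK_1=\cK_0(\ell)$.

\begin{proposition}\label{prim}
The functions
\begin{equation}\label{single}
\ell,\qquad \theta^{-k}\Big(\frac{z^\gamma}{1-z}\Big),\qquad
\theta^{-k}F_{h,i},
\end{equation}
for all $k\geq1$, $\gamma\in Z_N$, $h$ and $i$, are algebraically
independent over $\cK_0$.
\end{proposition}
\pf Let $\mathcal{E}$ be the Picard--Vessiot extension of $\C(z)$
generated by $z^{1/N}$ and all $Y_h$. Its Galois group $\Gamma$ has a
faithful completely reducible representation, so it is reductive. Put
$$\mathcal{V}=\C\oplus\bigoplus_{\gamma}\C\frac{z^\gamma}{1-z}\oplus
\bigoplus_hV_h\subset\mathcal{E}.$$
The sum is direct by (H1).

\noindent{\em Claim:} $\mathcal{V}\cap\theta\cK_0=0$.

Since $\cK_0$ is algebraic over $\mathcal{E}$, taking traces shows that
this intersection equals $\mathcal{V}\cap\theta\mathcal{E}$. It is the
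image under $\theta$ of the finite-dimensional $\Gamma$-module
$\{u\in\mathcal{E}:\theta u\in\mathcal{V}\}$. If it were nonzero,
$\theta$ would map some $\Gamma$-module $V\subset\mathcal{E}$
isomorphically onto an irreducible submodule of $\mathcal{V}$. Being
$\Gamma$-stable, $V$ is the solution space of an operator over $\C(z)$.
By Lemma \ref{wr} its image is not one of the $V_h$. So
$\theta u=c+c'z^\gamma/(1-z)\neq0$ for some $u\in z^\gamma\C(z)$. But the
residue of $du$ at $1$ gives $c'=0$, and then the residue at $0$ gives
$c=0$. This proves the claim.

In particular, $\ell$ is transcendental over $\cK_0$ by (OK). Integration
by parts shows that $\theta^{-1}f,\dots,\theta^{-k}f$ generate the same
ring over $\C[\ell]$ as the primitives of $f,\ell f,\dots,\ell^{k-1}f$.
So if the proposition fails, (OK) gives $g\in\cK_1$ with
$$\theta g=u_0+u_1\ell+\cdots+u_k\ell^k,\qquad u_j\in\mathcal{V},\quad
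u_k\neq0.$$
If $q\in\cK_0[\ell]$ is monic and irreducible, then $\theta q$ is nonzero
of smaller degree, so a pole of $g$ at $q$ would give a pole of
$\theta g$. Thus $g=\sum_{j\leq m}g_j\ell^j$ with $g_j\in\cK_0$,
$g_m\neq0$. If $m\geq k+2$, then $g_m\in\C$ and
$\theta g_{m-1}=-mg_m$, contrary to the claim. Hence $m\leq k+1$,
$g_{k+1}\in\C$, and $u_k-(k+1)g_{k+1}=\theta g_k$. The claim forces
$u_k\in\C$. This is impossible, since $u_k$ is a nonzero combination of
the $z^\gamma/(1-z)$ and the $F_{h,i}$. \epf

\section{Irreducible equations and symmetric squares}

Let $G_h\subset GL(V_h)$ be the Galois group of $L_h$ over $K$. We call
$h$ {\em aperiodic} if $h+t=h$ only for $t=0$. The following theorem is
due to Beukers and Heckman \cite[Theorems 4.8, 5.3, 5.8, 6.5]{BH}; see
also \cite[Section 3.5]{Ka}.

\begin{theorem}\label{bh}
Let $g=(\alpha,\beta)$ be aperiodic of rank $n$. The group $G_g$ is
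trivial if and only if $u\alpha$ and $u\beta$ interlace on
$\mathbb{R}/\Z$ for every $u$ prime to the level. If $G_g$ is nontrivial,
then $G_g=SL_n$, unless $t-g=g$ for some $t$. In the latter case
$G_g=Sp_n$ if $\delta(g)=0$, and $G_g=SO_n$ with $n\geq3$ otherwise.
\end{theorem}

There are three ways in which different data give the same functions.

First, suppose that the group of translations fixing $h$ has order $d$.
Then $d\mid N$, and $h$ is the full preimage, under multiplication by
$d$, of an aperiodic datum $g$ of rank $n/d$ and level $N/d$. The
representation obtained by pushing $V_g$ forward along $w\mapsto z=w^d$
has the local monodromies listed in (H1), so it is isomorphic to $V_h$
(Kummer induction, cf. \cite[Section 3.5]{Ka}). Hence the entries of
$Y_h$ span the same $K$-vector space as the entries of the matrices
$Y_g(\zeta z^{1/d})$, $\zeta^d=1$. Any branch may be taken for each
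$\zeta$.

Second, $V_{g+t}\cong z^tV_g$ and $V_{-g}\cong V_g^*$, while
\begin{equation}\label{abel}
\det Y_g(w)={\rm const}\cdot w^{\sum\beta_i}(1-w)^{\sum\alpha_i-\sum\beta_i}
\end{equation}
is algebraic. So the entries of $Y_{\pm g+t}$ generate the same
$K$-algebra as those of $Y_g$.

Third, let $g$ have rank two and $\delta(g)=1/2$. The monodromy at $1$
acts on the symmetric square of $V_g$ with eigenvalues $1,-1,1$. Put
$$\Sym^2g=(\{2\alpha_1,\alpha_1+\alpha_2,2\alpha_2\},
\{2\beta_1,\beta_1+\beta_2,2\beta_2\}).$$
A datum $g'=\Sym^2g+t$ will be called a {\em Clausen square} of $g$. By
(H1), $V_{g'}\cong z^t\Sym^2V_g$, so the entries of $Y_{g'}$ are
quadratic forms over $K$ in the entries of $Y_g$. This is Clausen's
formula.

\begin{definition}{\em
Take the aperiodic data $g$ of level $M$ and rank at most $x$ with
$G_g\neq1$, and discard the Clausen squares of data of level $M$. Let
$\cG(x,M)$ be a set of representatives of the remaining data modulo
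$g\sim\pm g+t$. A {\em block} is a triple
$$B=(g,d,\zeta),\qquad d\mid N,\quad \zeta^d=1,\quad g\in\cG(p/d,N/d).$$
We put $Y_B=Y_g(\zeta z^{1/d})$ and $G_B=G_g$.}
\end{definition}

We have just seen that the entries of the $Y_B$ generate the same
$K$-algebra $\mathcal{R}$ as the entries of all $Y_h$. They satisfy
\begin{equation}\label{rel}
\det Y_B=W_B,\qquad Y_BS_B\,{}^tY_B=C_B.
\end{equation}
Here $W_B\in K$ is given by (\ref{abel}). The second equation is present
only if $G_B$ is symplectic or orthogonal. Then $S_B$ is the constant
matrix of the $G_B$-invariant tensor in $V_g\otimes V_g$, and
$C_B\in GL_n(K)$.

\begin{theorem}\label{red}
The Galois group of $\cK_0/K$ is $\prod_BG_B$, and the equations
(\ref{rel}) generate the ideal of relations over $K$ among the entries of
the $Y_B$.
\end{theorem}
\pf In the variable $x=z^{1/N}$, every block is a local system on
$\C^*\setminus\mu_N$. Let $\fg$ be the Lie algebra of the Galois group.
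It is a subalgebra of $\bigoplus_B\fg_B$, where $\fg_B={\rm Lie}\,G_B$,
and it maps onto every summand. So $\fg$ is semisimple, and $\fg_B$ is
identified, compatibly with monodromy, with the sum of the simple ideals
of $\fg$ that act nontrivially on $B$. For the first assertion it
suffices to show that no simple ideal $\fs$ acts nontrivially on two
blocks.

Let $\fs$ act nontrivially on $B=(g,d,\zeta)$. A loop around
$\xi\in\mu_N$ acts on $B$ as a pseudo-reflection if $\zeta\xi^{N/d}=1$,
and trivially otherwise. Such a pseudo-reflection does not centralize
$\fs$. If $\fg_B$ is simple, this follows from Schur's lemma. If
$\fg_B=\mathfrak{so}_4$, it is an orthogonal reflection and exchanges the
two simple ideals. Consequently $\fs$ determines the coset
$\{\xi\in\mu_N:\zeta\xi^{N/d}=1\}$, and with it $d$ and $\zeta$.

Taking $\zeta z^{1/d}$ as the variable, we are reduced to the following
situation. We have $g,g'\in\cG(p/d,N/d)$, the Galois Lie algebra $\fg$ of
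$V_g\oplus V_{g'}$ has a simple ideal acting nontrivially on both
summands, and we must show that $g=g'$. Monodromy permutes the simple
ideals acting on $V_g$ transitively, and likewise for $V_{g'}$. Hence
$\fg$ maps isomorphically onto both ${\rm Lie}\,G_g$ and
${\rm Lie}\,G_{g'}$. Let $\sigma$ be the monodromy at $1$.

Suppose first that the ranks are different. Then the pair of groups is
$(Sp_4,SO_5)$, $(SL_4,SO_6)$ or $(SL_2,SO_3)$. In the first case
${\rm Ad}\,\sigma$ would be both unipotent and of order two. In the
second it would be both inner and outer. In the third, Schur's lemma
gives $V_{g'}\cong\Sym^2V_g\otimes\chi$ for a character $\chi$ of finite
order. Since ${\rm Ad}\,\sigma$ has order two, $\delta(g)=1/2$. Then
$\sigma$ is a pseudo-reflection on both $V_{g'}$ and $\Sym^2V_g$, so
$\chi(\sigma)=1$. Thus $\chi$ is the character of some $z^t$ and $g'$ is
a Clausen square of $g$, which was excluded.

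So the ranks are equal, and the two groups have the same type. As a
$\fg$-module, $V_{g'}$ is then a twist of $V_g$ by an automorphism.
Therefore it is isomorphic to $V_g$ or $V_g^*$, except possibly for
$\fg=\mathfrak{so}_8$. In that case ${\rm Ad}\,\sigma$ is an outer
automorphism which fixes the classes of $V_g$ and $V_{g'}$. It fixes only
one of the three $8$-dimensional irreducible modules, so there is no
exception. We conclude that $V_{g'}\cong V_{\pm g}\otimes\chi$ with
$\chi$ of finite order. For $n\geq3$ a comparison of the
pseudo-reflections gives $\chi(\sigma)=1$. For $n=2$ the only other
possibility is $\chi(\sigma)=\det(\sigma|V_{\pm g})^{-1}$, and it reduces
to the first one by means of $V^*\cong V\otimes\det^{-1}$. Hence
$g'=\pm g+t$, that is, $g'=g$.

Finally, $\mathcal{R}$ is the Picard--Vessiot ring, so its spectrum is a
torsor under $\prod G_B$. It is a closed subscheme of the scheme defined
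by (\ref{rel}), which is a torsor under the same group. The two coincide.
\epf

\section{A normal form for hypergeometric series}

In this section we also admit the empty datum $h=\emptyset$, of rank
$n=0$. For $\gamma\in Z_N$ and $k\geq0$ put
$$c_h(s)=\prod_{i=1}^n\frac{\Gamma(s-\alpha_i)}{\Gamma(s+1-\beta_i)},
\qquad
y_{h,\gamma,k}=\sum_{m=0}^\infty\frac{c_h(\gamma+m)}{(\gamma+m)^k}\,
z^{\gamma+m}.$$
Recall that $1\leq\gamma<2$ here. Then
$\theta y_{h,\gamma,k+1}=y_{h,\gamma,k}$ and
$y_{\emptyset,\gamma,0}=z^\gamma/(1-z)$. Since
$B(s+1)c_h(s+1)=A(s)c_h(s)$, we have
\begin{equation}\label{inh}
L_hy_{h,\gamma,0}=\kappa z^\gamma,\qquad
\kappa=B(\gamma)c_h(\gamma)\neq0.
\end{equation}
If the class $\gamma$ belongs to $\beta$, say $\gamma\equiv\beta_j$, then
$y_{h,\gamma,0}$ differs by a finite sum from the solution
$\sum_{m\geq0}c_h(\beta_j+m)z^{\beta_j+m}$ of $L_h$.

We say that $(h,\gamma,k)$ is {\em admissible} if either $n+k<p$, or else
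$n+k=p$, $\gamma\in\beta$, and at least one of the conditions $k=0$,
$\gamma\notin\Z$ holds.

\begin{proposition}\label{normal}
The $\C[z^{\pm1/N}]$-module spanned by $1$ and $\cF^0_{p,N}$ is equal to
the one spanned by $1$ and the functions $\theta^jy_{h,\gamma,k}$, where
$j\geq0$ and $(h,\gamma,k)$ is admissible.
\end{proposition}
\pf The first module is stable under $\theta$, because the derivative of
a ${}_pF_{p-1}$ is a multiple of another one. Up to a constant factor,
$y_{h,\gamma,k}$ is $z^\gamma$ times a series ${}_{n+k+1}F_{n+k}$. If
$\gamma\equiv\beta_j$, and $k=0$ or $\beta_j\neq0$, we may start the
summation at $\beta_j$ instead of $\gamma$, and we get $z^{\beta_j}$
times a series ${}_{n+k}F_{n+k-1}$. This proves one inclusion.

For the other, let $n\geq1$. Modulo $\theta\cD$ every element of $\cD$ is
a Laurent polynomial, and
$$z^jL_h\equiv B(-j)z^j-A(-j-1)z^{j+1}.$$
By (\ref{norm}), $A(-j-1)\neq0$ for $j\geq0$, and $B(-j)\neq0$ for $j<0$.
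Hence $\cD=\C+\theta\cD+\cD L_h$, and by iteration
\begin{equation}\label{dec}
\cD=\C+\C\theta+\cdots+\C\theta^{k-1}+\theta^k\cD+\cD L_h.
\end{equation}
Consider the $\cD$-module $z^\gamma\C((z))/z^\gamma\C[z^{\pm1}]$, on
which $\theta$ is bijective. The kernel of $L_h$ on it is spanned by
$y_{h,\gamma,0}$. If an element $v$ is annihilated by $L(a,b)$, where
$(a,b)\equiv h$, then $v\in\cD y_{h,\gamma,0}$ by (H2). So (\ref{dec})
gives
\begin{equation}\label{redu}
\theta^{-k}v\in\cD y_{h,\gamma,0}+\sum_{j=1}^k\C y_{h,\gamma,j}.
\end{equation}
This is trivially true for $n=0$ as well, where the operator is $1-z$.

Now take a nonterminating $f\in\cF^0_{p,N}$. Its $m$-th coefficient is a
constant times $\prod_{i=1}^p\Gamma(m+a_i)/\Gamma(m+b_i)$, with $b_p=1$.
Form as many disjoint pairs $(a_i,b_j)$ with $a_i-b_j\in\Z$ as possible,
say $p-n$ of them, and make sure that $b_p$ is used if some $a_i$ is an
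integer. The coefficient becomes $R(m)t(m)$, where the rational function
$R$ comes from the pairs and $t$ from the other parameters. Each pair
contributes only simple poles to $R$. A pair $(a_i,b_p)$ contributes
none, since $a_i\geq1$. Let $u=\sum_{m\geq m_0}t(m)z^m$, with $m_0$
large. By partial fractions, $f$ is, up to a polynomial, a linear
combination of derivatives of $u$ and of series
$$\sum_{m\geq m_0}\frac{t(m)z^m}{(m+e)^k}=z^{-e}\,\theta^{-k}(z^eu),$$
where $e$ is congruent to one of the paired $a_i$. We apply (\ref{redu})
to $v=z^eu$, and to $u$ itself with $e=k=0$. Here $\gamma\equiv e$, and
$h$ consists of the classes $e-a_i$, $e-b_j$ of the unpaired parameters.

If $b_p$ is paired, then $k\leq p-n-1$. If it is not, then $k\leq p-n$
and $\gamma\in\beta$; moreover no $a_i$ is an integer, so
$\gamma\notin\Z$ when $k\geq1$. In both cases only admissible triples
occur. \epf

\section{Double integrals and duality}

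We call $(h,\gamma)$ an {\em inhomogeneous pair} if $n\geq1$ and
$\gamma\notin\beta$. For such a pair we put
$h'=\gamma-h=(\alpha',\beta')$, so that $0\notin\beta'$. We write
$\vec y_{h,\gamma}$ for the column $(\theta^iy_{h,\gamma,0})_{0\leq i<n}$,
and
$$\cO_\gamma=z^\gamma\C[z,z^{-1},(1-z)^{-1}].$$
The next lemma shows that $y_{h,\gamma,1}$ is a double iterated integral.

\begin{lemma}\label{var}
For an inhomogeneous pair there are a matrix
$S=S^{h,\gamma}\in GL_n(\C)$, a column $T$ of primitives of
$F_{h',1},\dots,F_{h',n}$, and $\vec\rho\in\cO_\gamma^n$, such that
\begin{equation}\label{v1}
\vec y_{h,\gamma}=Y_hST+\vec\rho.
\end{equation}
The tensor $\sum S_{ij}F_{h,i}\otimes F_{h',j}$ transforms under
monodromy like $z^\gamma$. Consequently $C=Y_hS\,{}^tY_{h'}$ lies in
$z^\gamma GL_n(\C(z))$, and
\begin{equation}\label{v2}
T={}^tY_{h'}\,C^{-1}(\vec y_{h,\gamma}-\vec\rho).
\end{equation}
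\end{lemma}
\pf The entries $F_i^*$ of the last column of $(1-z)^{-1}Y_h^{-1}$ form a
basis of solutions of $L_h^*$, and $\sum F_{h,i}\otimes F_i^*$ is
invariant under monodromy. By (\ref{inh}) and variation of constants,
$\vec y_{h,\gamma}=Y_hG$, where $\theta G_i=\kappa z^\gamma F_i^*$. By
(\ref{adj}), the functions $z^\gamma F_i^*$ are annihilated by
$L(\gamma-\alpha-1,\gamma-\beta)$. So (H2) and (\ref{dec}) give a basis
$f_1,\dots,f_n$ of $V_{h'}$, a constant $c$ and $Q\in\cD$ with
$$\kappa z^\gamma F_i^*=cf_i+\theta Qf_i.$$
The tensor $\sum F_{h,i}\otimes f_i$ transforms like $z^\gamma$. Hence
the entries of $\vec\rho=Y_h\cdot(Qf_i)_i$ lie in $\cO_\gamma$. If $c=0$,
the first entry of $\vec\rho$ differs from $y_{h,\gamma,0}$ by an element
of $V_h$. It then solves (\ref{inh}), contrary to Lemma \ref{rat}. So
$c\neq0$. Define $S$ by $cf_i=\sum_jS_{ij}F_{h',j}$, and $T$ by
$ST=G-(Qf_i)_i$. \epf

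Let $\mathcal{P}_n$ be the set of inhomogeneous pairs of rank $n$ with
$0\notin\beta$. It carries the involution $(h,\gamma)\mapsto(h',\gamma)$.
By Schur's lemma,
$$S^{h,\gamma}=\mu\,{}^tS^{h',\gamma},\qquad\mu\in\C^*.$$
At a fixed point of the involution $\mu=\pm1$. The pseudo-reflection at
$1$ preserves the tensor $S^{h,\gamma}$, so its determinant is $1$ in the
alternating case and $-1$ in the symmetric case. Thus $\mu=1$ exactly
when $\delta(h)\neq0$.

\begin{lemma}\label{parts}
For $(h,\gamma)\in\mathcal{P}_n$, the function
$y_{h,\gamma,1}+\mu y_{h',\gamma,1}$ is the sum of a constant multiple of
$y_{\emptyset,\gamma,1}$ and a polynomial over $K$, of degree at most
two, in the entries of $\vec y_{h,\gamma}$ and $\vec y_{h',\gamma}$.
\end{lemma}
\pf Let $T',\vec\rho\,',C'$ be the objects attached by Lemma \ref{var} to
$(h',\gamma)$. The first rows of (\ref{v1}) for the two pairs give
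$$y_{h,\gamma,0}+\mu y_{h',\gamma,0}-\theta({}^tT'ST)\in\cO_\gamma.$$
By (\ref{v1}) and (\ref{v2}),
$${}^tT'ST={}^t(\vec y_{h',\gamma}-\vec\rho\,')\ {}^tC'^{-1}\,
(\vec y_{h,\gamma}-\vec\rho).$$
Reducing the order of the pole at $1$, we see that a primitive of an
element of $\cO_\gamma$ lies in
$\cO_\gamma+\C+\C y_{\emptyset,\gamma,1}+\C\ell$. In the resulting
identity all terms except the multiple of $\ell$ are Puiseux series at
zero, so that multiple vanishes. \epf

We declare {\em redundant} one pair from each two-element orbit in
$\mathcal{P}_n$, and every fixed pair with $\delta(h)\neq0$. Let $r_n$ be
the number of redundant pairs of rank $n$. Let $\cJ$ be the set of
triples $(h,\gamma,k)$ such that $(h,\gamma)$ is inhomogeneous and
$1\leq k\leq p-n-1$, where $k=1$ is left out for redundant pairs. Let
$\cK_2$ be the field generated over $\cK_0$ by the functions
(\ref{single}).

\begin{proposition}\label{double}
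The functions $y_{h,\gamma,k}$, $(h,\gamma,k)\in\cJ$, are algebraically
independent over $\cK_2$.
\end{proposition}
\pf By Lemma \ref{var}, $\cK_2$ contains every $y_{h,\gamma,0}$. By
integration by parts and Lemma \ref{parts}, our functions generate the
same field over $\cK_2$ as the primitives of $\ell^{k-1}y_{h,\gamma,0}$,
$(h,\gamma,k)\in\cJ$. In view of (OK) it is enough to show that
\begin{equation}\label{dep}
\theta g=\sum_{\cJ}c_{h,\gamma,k}\,\ell^{k-1}y_{h,\gamma,0},\qquad
g\in\cK_2,
\end{equation}
forces all the constants $c_{h,\gamma,k}$ to vanish.

Put $T_{h,k,i}=\theta^{-1}(\ell^{k-1}F_{h,i})$. By Proposition
\ref{prim}, $\cK_2$ is the field of rational functions over $\cK_1$ in
these and in the primitives of $\ell^{k-1}z^\gamma/(1-z)$. The partial
derivatives $\partial_{h,k,i}=\partial/\partial T_{h,k,i}$ commute with
$\theta$, because $\theta$ maps all the variables into $\cK_1$. By
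(\ref{v1}),
$$y_{h,\gamma,0}\equiv\sum_{i,j}S^{h,\gamma}_{ij}F_{h,i}\,T_{\gamma-h,1,j}
\pmod{\cK_1}.$$
Differentiating (\ref{dep}), we find that $\partial_{h,k,i}\,g$ is
constant for $k\geq2$, and that for every datum $h'$
$$\partial_{h',1,j}\,g=\sum_{\substack{(h,\gamma,k)\in\cJ\\ \gamma-h=h'}}
\ \sum_i c_{h,\gamma,k}S^{h,\gamma}_{ij}T_{h,k,i}+{\rm const}.$$
Now fix $h$ and $h'$. The symmetry of second partial derivatives gives
$$\sum_\gamma c_{h,\gamma,k}S^{h,\gamma}=0\quad(k\geq2),\qquad
\sum_\gamma c_{h,\gamma,1}S^{h,\gamma}=
\sum_\gamma c_{h',\gamma,1}\,{}^tS^{h',\gamma}.$$
Here $\gamma$ runs over the classes with $\gamma-h=h'$, and terms whose
index is not in $\cJ$ are absent. Different $\gamma$ give tensors in
$V_h\otimes V_{h'}$ with different monodromy characters, so these
equations hold for each $\gamma$ separately. This settles $k\geq2$. If
$(h,\gamma,1)\in\cJ$, then either $(h',\gamma,1)\notin\cJ$, or $h'=h$ and
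$S^{h,\gamma}$ is alternating. In both cases $c_{h,\gamma,1}=0$. \epf

\begin{remark}{\em
It is a known phenomenon that a self-duality can lower the dimension of
the unipotent radical of a Galois group; see Bertrand \cite{Be}. The
simplest fixed redundant pair has $N=2$, $\alpha=\{0\}$,
$\beta=\{-1/2\}$ and $\gamma\in\Z$. It corresponds to the classical
formula $z\,{}_3F_2(1,1,1;\frac32,2;z)=(\arcsin\sqrt z)^2$.}
\end{remark}

\section{The algebra of hypergeometric functions}

We can now describe $\cA_{p,N}$. Put $\epsilon(h)=1$ if all $\beta_j$ are
zero, and $\epsilon(h)=0$ otherwise. Consider the following functions:
\begin{itemize}
\item[(G1)] the entries of $Y_B$, for all blocks $B$;
\item[(G2)] $\ell$, and $y_{\emptyset,\gamma,k}$ for $\gamma\in Z_N$,
$1\leq k\leq p-1$;
\item[(G3)] $\theta^{-k}F_{h,i}$ for $1\leq i\leq n$,
$1\leq k\leq p-n-\epsilon(h)$;
\item[(G4)] $y_{h,\gamma,k}$ for $(h,\gamma,k)\in\cJ$.
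\end{itemize}
For $e\leq N$ let $H_n^{(e)}$ be the number of data of rank $n$ for which
$\beta$ avoids $e$ given classes, and put $H_n^{(e)}=0$ for $e>N$.
Sorting by the number $b$ of distinct entries of $\beta$, we get
$$H_n^{(e)}=\sum_{b\geq1}\binom{N-e}{b}\binom{n-1}{b-1}\binom{N-b+n-1}{n}.$$

\begin{theorem}\label{main}
Let $p\geq3$ and $N\geq1$.
\begin{itemize}
\item[(i)] The functions {\rm (G1)--(G4)} generate $\cA_{p,N}$, and the
ideal of relations among them is generated by (\ref{rel}). Thus
$\cA_{p,N}\cong K[\mathbb{A}^m\times\prod_BG_B]$, where
\begin{align*}
m={}&1+(p-1)N-\sum_{n=1}^{p-2}r_n\\
&+\sum_{n=1}^{p-1}\left(n(p-n)H_n^{(0)}-n\binom{N+n-2}{n}
+(p-n-1)NH_n^{(1)}\right).
\end{align*}
\item[(ii)] The transcendence degree of $\cA_{p,N}$ over $K$ is
$$D(p,N)=m+\sum_{d\mid N}d\sum_{g\in\cG(p/d,N/d)}\dim G_g.$$
\item[(iii)] The ideal of all relations over $K$ among the members of
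$\cF_{p,N}$ is generated by polynomials of degree at most $p$.
\end{itemize}
\end{theorem}
\pf Let $\Lambda$ be the $K$-span of $1$ and $\cF_{p,N}$. By Proposition
\ref{normal}, it is spanned by $1$, the continuations of the admissible
$y_{h,\gamma,k}$, and their derivatives.

We first show that the generators lie in $\Lambda$. This is clear for the
$y$'s. The polylogarithm $y_{\emptyset,0,j+1}={\rm Li}_{j+1}$ changes by
a nonzero multiple of $\ell^j$ around $1$, so $\ell^j\in\Lambda$ for
$j\leq p-2$. Given $h$, choose $\gamma\in\beta$, nonintegral if possible.
Then $(h,\gamma,k)$ is admissible for $k=0$ and for
$k\leq p-n-\epsilon(h)$. The function $y_{h,\gamma,k}$ differs from
$\theta^{-k}F$, for some nonzero $F\in V_h$, by an element of
$\C[z^{\pm1/N}]$ and a polynomial in $\ell$ of degree at most $p-2$. The
continuations of $F$ span $V_h$. Hence $\Lambda$ contains (G3) and the
entries of $Y_h$, and therefore (G1).

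Conversely, let $\mathcal{B}$ be the $K$-algebra generated by (G1)--(G4).
It contains $\mathcal{R}$. For an inhomogeneous pair with $n<p$ we have
$\epsilon(h')=0$, so by (\ref{v1}) and (\ref{inh}) it contains
$y_{h,\gamma,0}$ and all its derivatives. By Lemma \ref{parts} it
contains $y_{h,\gamma,1}$ for the redundant pairs with $n\leq p-2$. Let
$\tilde y$ be a continuation of an admissible $y_{h,\gamma,k}$. There are
three cases, in which $c$ denotes a constant and $F\in V_h$:
\begin{align*}
h=\emptyset&:\quad \tilde y\in c\,y_{\emptyset,\gamma,k}+\C[\ell],\\
\gamma\in\beta&:\quad \tilde y\in\theta^{-k}F+K+\C[\ell],\\
(h,\gamma)\text{ inhomogeneous}&:\quad
\tilde y\in c\,y_{h,\gamma,k}+\theta^{-k}F+\C[\ell].
\end{align*}
The last line follows from (\ref{inh}). The polynomials in $\ell$ have
degree at most $k<p$. In the last two lines admissibility gives $k=0$ or
$k\leq p-n-\epsilon(h)$. So $\tilde y$ and its derivatives lie in
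$\mathcal{B}$, and $\mathcal{B}=\cA_{p,N}$.

By Propositions \ref{prim} and \ref{double}, the functions (G2)--(G4) are
algebraically independent over the fraction field $\cK_0$ of
$\mathcal{R}$. Theorem \ref{red} now gives the presentation in (i). There
are $\binom{N+n-2}{n}$ data of rank $n$ with $\epsilon(h)=1$, and
$NH_n^{(1)}$ inhomogeneous pairs of rank $n$. This gives $m$, and (ii)
follows.

For (iii), notice that we have expressed every member of $\cF_{p,N}$
through the generators by successive substitutions, each of which is a
relation of degree at most $p$ among elements of $\Lambda$. They are
linear relations, the cofactor formula for $Y_g^{-1}$, Clausen's formula,
(\ref{v1}), Lemma \ref{parts}, and the three formulas just displayed.
Modulo these, any relation becomes a relation among the generators, and
so follows from (\ref{rel}), which also has degree at most $p$. \epf

Theorem \ref{main} determines in particular all relations among the power
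series $\cF^0_{p,N}$. It remains to count how many of these are
independent. For $g\in\cG(x,M)$ let $e$ be $n$ minus the number of
distinct entries of $\beta$, and put
$$\nu(g)=\begin{cases}
e^2&\text{if $G_g=SL_n$ and no entry of $\beta$ occurs more than twice,}\\
e^2-1&\text{if $G_g=SL_n$ otherwise,}\\
e(e+1)/2&\text{if $G_g=Sp_n$,}\\
e(e-1)/2&\text{if $G_g=SO_n$.}
\end{cases}$$

\begin{theorem}\label{series}
The transcendence degree of $K(\cF^0_{p,N})$ over $K$ is
\begin{align*}
D^0(p,N)={}&\sum_{d\mid N}d\sum_{g\in\cG(p/d,N/d)}(\dim G_g-\nu(g))
+(p-1)N-\sum_{n=1}^{p-2}r_n\\
&+\sum_{n=1}^{p-1}\Big((p-n-1)NH_n^{(0)}+nH_n^{(1)}
+(N-1)\big(H_n^{(0)}-2H_n^{(1)}+H_n^{(2)}\big)\Big).
\end{align*}
\end{theorem}
\pf By Proposition \ref{normal}, the field is generated by the admissible
$y_{h,\gamma,k}$ and their derivatives. Those with $k=0$ and
$\gamma\in\beta$ generate a differential subfield $\cK'$ of $\cK_0$. It
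is the one generated by all solutions of all $L_h$ that are free of
logarithms at zero.

Let $\mathcal{N}\in{\rm Lie}\,G_g$ be the logarithm of the unipotent part
of the monodromy of $V_g$ at zero. By (H1) it has rank $e$. The
logarithm-free parts of $V_g$ and $V_g^*$ are $\ker\mathcal{N}$ and
$({\rm im}\,\mathcal{N})^\perp$. That of a Clausen square is
$\Sym^2\ker\mathcal{N}$, and that of an induced representation is the sum
of the logarithm-free parts for the various $\zeta$. So, by Theorem
\ref{red}, the Lie algebra of the Galois group of $\cK_0/\cK'$ is the sum
over all blocks of
$$\{X\in{\rm Lie}\,G_g:\ X(\ker\mathcal{N})=0,\ \
XV_g\subset{\rm im}\,\mathcal{N}\}.$$
In $\mathfrak{gl}_n$ these conditions define a space of dimension $e^2$,
on which the trace vanishes exactly when $\mathcal{N}^2=0$. In
$\mathfrak{sp}_n$ and $\mathfrak{so}_n$ they define the symmetric and the
exterior square of ${\rm im}\,\mathcal{N}$. Thus the dimension is
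$\nu(g)$, and the first sum in the theorem is the transcendence degree of
$\cK'$.

We claim that the following functions form a transcendence basis over
$\cK'$:
\begin{itemize}
\item[(a)] $y_{\emptyset,\gamma,k}$ for $1\leq k\leq p-1$;
\item[(b)] the entries of $\vec y_{h,0}$, for $0\notin\beta$ and
$1\leq n\leq p-1$;
\item[(c)] the admissible $y_{h,\gamma,k}$ with $\gamma\in\beta$ and
$k\geq1$, except those with $k=1$ and $0\notin\beta$;
\item[(d)] the functions (G4).
\end{itemize}
By (\ref{v1}), $\vec y_{h,0}$ is obtained from the primitives of
$F_{-h}$ by an invertible affine transformation over $\cK_1$. For fixed
$h$ and $k$, the functions (c) are, modulo $\cK_1$, $k$-fold primitives
of linearly independent elements of $V_h$. So (a)--(d) are algebraically
independent by Propositions \ref{prim} and \ref{double}.

They also generate the field. For an inhomogeneous pair,
$y_{h,\gamma,0}$ and its derivatives are affine combinations over $K$ of
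the entries of $\vec y_{h-\gamma,0}$, by (\ref{redu}) with $k=0$ and
(\ref{inh}). The exceptions in (c) are, modulo $K$, primitives of
logarithm-free solutions. Formula (\ref{v2}) for the pair $(-h,0)$
expresses them through $\cK'$ and (b). The redundant pairs are covered by
Lemma \ref{parts}.

Finally we count. In rank $n$, $1\leq n\leq p-1$, the number of
admissible triples with $k\geq1$ is
$(p-n-1)NH_n^{(0)}+(N-1)(H_n^{(0)}-H_n^{(1)})$. From these we remove
$(N-1)(H_n^{(1)}-H_n^{(2)})$ exceptions in (c), and $r_n$ redundant ones
if $n\leq p-2$. The list (b) adds $nH_n^{(1)}$. \epf

The sets $\cG(x,M)$ and the numbers $r_n$ are given by finite conditions
on residues, so both formulas are effective. For instance,
$$D(3,1)=3,\quad D^0(3,1)=2,\qquad D(3,2)=17,\quad D^0(3,2)=14.$$
We finish with the evaluations announced in the introduction.

\begin{proposition}
Both $D(p,N)$ and $D^0(p,N)$ are equal to
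$\frac{p^2-1}{2(p!)^2}N^{2p-1}+O_p(N^{2p-2})$. If $N$ is prime to $6$,
then $D(3,N)$ is given by (\ref{closed}).
\end{proposition}
\pf There are $N^{2p}/(p!)^2+O_p(N^{2p-1})$ data of rank $p$. Only
$O_p(N^{2p-1})$ of them have a repeated entry or are fixed by a
nontrivial map $g\mapsto\pm g+t$. By \cite[Theorems 5.8 and 7.1]{BH}, the
aperiodic ones with finite monodromy lie in finitely many families with
at most two parameters, so there are $O_p(N^2)$ of them. The rest fall
into orbits of size $2N$, and each orbit contributes $p^2-1$ to both
degrees. All other terms add up to $O_p(N^{2p-2})$.

Let $p=3$ and $(N,6)=1$. Then only $d=1$ contributes, and all data of
rank $2$ and $3$ are aperiodic. None has finite monodromy. In rank two
this is read off from Schwarz's list ($s(N)=0$ in
\cite[Section 1]{Sh}). In rank three the conjugates of $\sigma$ would
generate an irreducible finite reflection group \cite[Theorem 5.3]{BH}.
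By the classification \cite{ST}, no such group of rank three is generated
by reflections of order prime to $6$.

Each map $g\mapsto t-g$ fixes $(N^2-1)/4$ data of rank two. It fixes none
of rank three, because both $\alpha$ and $\beta$ would contain $t/2$. We
have
$$H_2^{(0)}=\frac{N(N-1)(N^2-N+2)}{4},\qquad
H_3^{(0)}=\frac{N(N-1)(N^4-2N^3+11N^2-10N+12)}{36}.$$
By Burnside's lemma there are $H_3^{(0)}/(2N)$ blocks with group $SL_3$
and $(N-1)(N^2+3)/8$ blocks with group $SL_2$. The involution on
$\mathcal{P}_1$ has no fixed points, so $r_1=(N-1)^3/2$. This gives
$m=\frac12(N-1)(N^3-1)+2N^2-N+2$, and (\ref{closed}) follows. \epf

\begin{remark}{\em
For $p=2$ the function $\log z$ is not in the algebra. If it is dropped
from (G2), our formula for $m$ gives $N^2-N+1$, in agreement with
\cite[Theorem 1.1]{Sh}.}
\end{remark}

\begin{remark}{\em
Wolfart also proposed to allow rational changes of the variable. As in
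\cite{Sh}, that variant is not solved here. The only substitutions we
have had to compare are $z\mapsto\zeta z^{1/d}$.}
\end{remark}

\end{document}
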